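\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\setcitestyle{square}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Merging e-values: Two points and one supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Vovk and Wang showed that every symmetric way of merging e-values
  is dominated by a mixture of the arithmetic mean and the constant~1,
  and that these mixtures are admissible.
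  We give a short proof that quotes no other result
  and produces the dominating mixture by an explicit formula.
  It only tests the merging function on two points at a time, with their coordinates shuffled.
  Repeating the argument once for each coordinate also covers non-symmetric merging functions.
\end{abstract}

\section{Introduction}

Several e-values for the same null hypothesis can be combined by averaging,
however they depend on each other.
The central result of \citet[Theorem~3.2]{Vovk/Wang:2021}
is that no symmetric method does better:
the only admissible ones are the mixtures of the arithmetic mean with the constant~1,
and every other one is dominated by such a mixture.

The original proof relies on semicontinuous regularization, measurable selection,
and a separate construction of admissible majorants.
\citet{Wang:2025} removed the assumption of symmetry
using optimal transport duality and a minimax theorem.
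The simplest earlier proof known to us is that of \citet{Clerico:2025},
who obtains Wang's result by forming the concave envelope of the merging function
and separating its hypograph from a ray in $\R^{K+1}$, where $K$ is the number of e-values.

This note shows that the theorem of Vovk and Wang needs none of these tools.
Each point whose mean is below~1 determines one mixture,
namely the one that agrees with the merging function at that point.
A two-point distribution shows that this mixture dominates the merging function
wherever the mean is at least~1.
The supremum of the mixing weights then works everywhere.
Our contribution is this proof.
Its two ingredients, random permutations and a one-dimensional argument about slopes, are known separately.

Section~\ref{sec:def} fixes the terminology,
and Section~\ref{sec:sym} states and proves the theorem.
In Section~\ref{sec:general}, which is not needed for that proof,
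we iterate the argument to recover the results of Wang and Clerico.
Section~\ref{sec:conclusion} sums up.
Appendix~\ref{app:survey} traces the ideas to their sources and compares the proofs in more detail.

\section{Definition of e-merging functions}
\label{sec:def}

An \emph{e-variable} on a probability space is a nonnegative random variable $E$ with $\E[E]\le1$.
Fix $K\ge2$.
An increasing Borel function $F:[0,\infty)^K\to[0,\infty)$ is an \emph{e-merging function}
if $\E[F(\bE)]\le1$ for every vector $\bE=(E_1,\dots,E_K)$ of e-variables on every probability space.
It is \emph{symmetric} if permuting its arguments does not change its value.
We say that $G$ \emph{dominates} $F$ if $G\ge F$ on $[0,\infty)^K$.
An e-merging function is \emph{admissible}
if no other e-merging function, symmetric or not, dominates it.

We write $\bzero:=(0,\dots,0)$, $\bone:=(1,\dots,1)$, and
\[
  M(\be):=\frac{e_1+\dots+e_K}{K},
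  \qquad
  L_\lambda:=\lambda+(1-\lambda)M.
\]
For $\lambda\in[0,1]$, the function $L_\lambda$ is a symmetric e-merging function
by the linearity of expectation.

\begin{remark}
  \citet{Vovk/Wang:2021} also allow infinite arguments and values, which changes nothing here.
  E-variables are finite almost surely, and domination refers only to finite arguments.
  At a finite argument $\be$ an e-merging function is finite,
  since the vector equal to $\be$ with a small positive probability, and to $\bzero$ otherwise,
  consists of e-variables.
\end{remark}

\section{Merging e-values symmetrically}
\label{sec:sym}

The following is Theorem~3.2 of \citet{Vovk/Wang:2021}.

\begin{theorem}\label{thm:main}
  Every symmetric e-merging function $F$ is dominated by $L_\lambda$ for some $\lambda\in[0,1]$.
  Moreover, $F$ is admissible if and only if $F=L_\lambda$ for some $\lambda\in[0,1]$,
  in which case $\lambda=F(\bzero)$.
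\end{theorem}

\begin{proof}
  \emph{Domination.}
  Given $\bx,\by\in[0,\infty)^K$, choose $\bx$ with probability $p$ and $\by$ otherwise,
  and permute the coordinates of the chosen point uniformly at random.
  Each component of the resulting random vector has mean $pM(\bx)+(1-p)M(\by)$,
  and the permutation does not affect $F$.
  Hence
  \begin{equation}\label{eq:two}
    pM(\bx)+(1-p)M(\by)\le1
    \quad\Longrightarrow\quad
    pF(\bx)+(1-p)F(\by)\le1.
  \end{equation}
  For $M(\bx)<1$, let $\lambda(\bx)$ be the number satisfying $L_{\lambda(\bx)}(\bx)=F(\bx)$,
  and set
  \begin{equation}\label{eq:lambda}
    \lambda
    :=
    \sup_{M(\bx)<1}\lambda(\bx)
    =
    \sup_{M(\bx)<1}\frac{F(\bx)-M(\bx)}{1-M(\bx)}.
  \end{equation}
  Then $\lambda\in[0,1]$, because $\lambda(\bzero)=F(\bzero)\ge0$
  and \eqref{eq:two} with $p=1$ gives $F(\bx)\le1$ for $M(\bx)<1$.
  By \eqref{eq:lambda}, $F(\bx)\le L_\lambda(\bx)$ whenever $M(\bx)<1$.

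  Now let $M(\by)\ge1$.
  For any $\bx$ with $M(\bx)<1$, take $p\in[0,1)$ such that $pM(\bx)+(1-p)M(\by)=1$.
  By \eqref{eq:two},
  \[
    pF(\bx)+(1-p)F(\by)
    \le
    1
    =
    pL_{\lambda(\bx)}(\bx)+(1-p)L_{\lambda(\bx)}(\by).
  \]
  The first terms on the two sides cancel, leaving $F(\by)\le L_{\lambda(\bx)}(\by)$.
  Letting $\lambda(\bx)\to\lambda$ gives $F(\by)\le L_\lambda(\by)$.

  \emph{Admissibility.}
  If $F$ is admissible, $F\le L_\lambda$ forces $F=L_\lambda$, and so $F(\bzero)=\lambda$.
  Conversely, let $\lambda\in[0,1]$ and let $G\ge L_\lambda$ be any e-merging function.
  Given $\bx\in[0,\infty)^K$, take $p\in(0,1)$ so small that
  $\by:=(\bone-p\bx)/(1-p)$ has nonnegative coordinates.
  The random vector equal to $\bx$ with probability $p$ and to $\by$ otherwise has mean $\bone$, so
  \[
    pG(\bx)+(1-p)G(\by)
    \le
    1
    =
    pL_\lambda(\bx)+(1-p)L_\lambda(\by).
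  \]
  Since $G(\by)\ge L_\lambda(\by)$, we get $G(\bx)\le L_\lambda(\bx)$.
  Thus $G=L_\lambda$.
\end{proof}

The proof gives somewhat more than the statement.
First, \eqref{eq:lambda} is the smallest $\lambda$ for which $L_\lambda\ge F$.
It may exceed $F(\bzero)$ when $F$ is inadmissible, as $F=\min(2M,1)$ shows.
Second, since $L_\lambda\le\max(M,1)$, we have $F\le M$ wherever $F>1$.
This is Proposition~3.1 of \citet{Vovk/Wang:2021},
which is an input to the original proof and a consequence of ours.

\begin{remark}
  The monotonicity and measurability of $F$ were never used.
  Also, a uniformly random cyclic shift can replace the random permutation in \eqref{eq:two}.
  Therefore, it is enough for $F$ to be invariant under cyclic shifts
  and to satisfy $\E[F(\bE)]\le1$ for vectors of e-variables taking at most $2K$ values.
\end{remark}

\section{Merging e-values without symmetry}
\label{sec:general}

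Symmetry allowed us to replace the $K$ constraints $\E[E_k]\le1$ by a single constraint on $M$.
Without it we can deal with the constraints one at a time, using the same cancellation for each.
The next theorem is due to \citet{Wang:2025} for increasing $F$,
and \citet{Clerico:2025} showed that monotonicity is not needed.

\begin{theorem}\label{thm:general}
  Let $F:[0,\infty)^K\to[0,\infty)$ satisfy $\E[F(\bE)]\le1$
  for every random vector $\bE$ in $[0,\infty)^K$ that takes finitely many values and has mean $\bone$.
  Then there are $w_1,\dots,w_K\ge0$ with $w_1+\dots+w_K\le1$ such that
  \begin{equation}\label{eq:weighted}
    F(\be)\le1+\sum_{k=1}^K w_k(e_k-1),
    \qquad
    \be\in[0,\infty)^K.
  \end{equation}
\end{theorem}

\begin{proof}
  For a finitely supported probability measure $\mu$ on $[0,\infty)^K$,
  put $m_j(\mu):=\int(e_j-1)\dd\mu$.
  Let $\CCC_k$ be the convex set of such measures with $m_j(\mu)=0$ for all $j>k$.
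  We choose $w_1,\dots,w_K\in\R$ successively so that
  \begin{equation}\label{eq:induction}
    u_k(\mu)
    :=
    \int F\dd\mu-1-\sum_{j=1}^k w_j m_j(\mu)
    \le0
    \quad\text{for all }\mu\in\CCC_k.
  \end{equation}
  For $k=0$ this is the assumption on $F$.

  Suppose \eqref{eq:induction} holds for $k-1$, and abbreviate $u:=u_{k-1}$ and $m:=m_k$.
  For $\mu\in\CCC_k$ with $m(\mu)<0$, put $w(\mu):=u(\mu)/m(\mu)$.
  Given $\nu\in\CCC_k$ with $m(\nu)\ge0$,
  take $p\in[0,1)$ such that $pm(\mu)+(1-p)m(\nu)=0$.
  Then $p\mu+(1-p)\nu\in\CCC_{k-1}$, and so
  \[
    pu(\mu)+(1-p)u(\nu)
    \le
    0
    =
    pw(\mu)m(\mu)+(1-p)w(\mu)m(\nu).
  \]
  The first terms cancel again, and $u(\nu)\le w(\mu)m(\nu)$.
  The set $\CCC_k$ contains point masses with $m=-1$ and $m=1$
  (change the $k$th coordinate of $\bone$ to $0$ or $2$).
  Hence the numbers $w(\mu)$ form a nonempty set that is bounded below;
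  let $w_k$ be its infimum.
  We obtain $u(\nu)\le w_k m(\nu)$ in the limit,
  while $u(\mu)=w(\mu)m(\mu)\le w_k m(\mu)$ because $m(\mu)<0$.
  This proves \eqref{eq:induction} for $k$.

  All point masses belong to $\CCC_K$, which gives \eqref{eq:weighted}.
  Since $F\ge0$, letting $e_k\to\infty$ shows that $w_k\ge0$,
  and taking $\be=\bzero$ shows that $\sum_k w_k\le1$.
\end{proof}

The right-hand side of \eqref{eq:weighted} is an e-merging function.
It is admissible by the last paragraph of the proof of Theorem~\ref{thm:main},
which used only that $L_\lambda$ is affine and equals 1 at $\bone$.
So these weighted averages are exactly the admissible e-merging functions.

\section{Conclusion}
\label{sec:conclusion}

The characterization of symmetric e-merging functions is a one-dimensional fact.
After a random permutation a point matters only through its mean and its merged value,
so that comparing points in pairs identifies the dominating mixture \eqref{eq:lambda}.
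The non-symmetric characterization is the same fact applied $K$ times.

\appendix

\section{Comparisons with existing literature}
\label{app:survey}

\subsection{The original proof}

Random permutations are taken from the proof of Proposition~3.1 of \citet{Vovk/Wang:2021},
where the second point is $\bzero$.
Our admissibility argument is a two-point version of their Proposition~4.1.
The ratio $\lambda(\bx)$ also occurs in their work, in the proof of Proposition~E.6,
as the amount by which a hypothetical admissible function can be raised at the origin.
Raising a function at one point may destroy monotonicity,
and their Propositions~E.1 and E.3--E.5 and Corollary~E.2 serve to repair this
and to pass from admissible functions to arbitrary ones.
We never modify $F$, and so these steps disappear.

\subsection{One-dimensional results}

The closest precedent for our argument is the case $K=1$,
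proved by \citet[Lemma~2 of the arXiv version]{Wang:2025}
as a refinement of a lemma of \citet{Wang/etal:2022};
see also \citet[Lemma~11.2]{Ramdas/Wang:2024}.
\citet[Theorem~1]{Clerico:2024} proves its analogue for testing the mean of a bounded random variable.
Wang and Clerico both study two intervals of slopes
and derive a contradiction from a two-point distribution.
We take a supremum instead,
as in the one-dimensional extension step of the Hahn--Banach theorem
\citep[proof of Theorem~3.2]{Rudin:1991}.
What we have not seen noted before is that, through \eqref{eq:two},
this kind of reasoning proves the whole of Theorem~\ref{thm:main} for every $K$.

\subsection{Duality and separation}

The proof of \citet{Wang:2025} reaches the one-dimensional case
only after applying optimal transport duality and a minimax theorem.
\citet{Clerico:2025} defines the envelope of $F$ by a supremum over all finite convex combinations,
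proves that it is concave, invokes a separation theorem in $\R^{K+1}$,
rules out vertical hyperplanes, and checks the signs of the resulting weights.
The first statement of Theorem~\ref{thm:main} then follows by averaging the weights over permutations.
The proof in Section~\ref{sec:sym} has no envelope and no separation theorem,
and it gives the weight explicitly.

The argument of Section~\ref{sec:general} is the classical coordinate-by-coordinate construction
of a separating functional, carried out directly on mixtures.
We claim no novelty for that technique,
and include it to show that the general case needs no further idea.
Affine domination of e-variables under much more general constraints
is studied by \citet{Larsson/etal:2025}.

\begin{thebibliography}{8}

\bibitem[Clerico(2024)]{Clerico:2024}
Eugenio Clerico.
\newblock On the optimality of coin-betting for mean estimation.
\newblock arXiv:2412.02640, 2024.

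\bibitem[Clerico(2025)]{Clerico:2025}
Eugenio Clerico.
\newblock A simple geometric proof for the characterisation of e-merging functions.
\newblock arXiv:2512.09708, 2025.

\bibitem[Larsson et~al.(2025)]{Larsson/etal:2025}
Martin Larsson, Aaditya Ramdas, and Johannes Ruf.
\newblock Testing hypotheses generated by constraints.
\newblock arXiv:2504.02974, 2025.

\bibitem[Ramdas and Wang(2024)]{Ramdas/Wang:2024}
Aaditya Ramdas and Ruodu Wang.
\newblock Hypothesis testing with e-values.
\newblock arXiv:2410.23614, 2024.

\bibitem[Rudin(1991)]{Rudin:1991}
Walter Rudin.
\newblock \emph{Functional Analysis}.
\newblock McGraw-Hill, New York, second edition, 1991.

\bibitem[Vovk and Wang(2021)]{Vovk/Wang:2021}
Vladimir Vovk and Ruodu Wang.
\newblock E-values: Calibration, combination, and applications.
\newblock \emph{Annals of Statistics}, 49(3):1736--1754, 2021.
\newblock Numbering follows arXiv:1912.06116.

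\bibitem[Wang et~al.(2022)]{Wang/etal:2022}
Qiuqi Wang, Ruodu Wang, and Johanna Ziegel.
\newblock E-backtesting.
\newblock arXiv:2209.00991, 2022.

\bibitem[Wang(2025)]{Wang:2025}
Ruodu Wang.
\newblock The only admissible way of merging arbitrary e-values.
\newblock \emph{Biometrika}, 112(2):asaf020, 2025.
\newblock arXiv:2409.19888.

\end{thebibliography}
\end{document}
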